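\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sen}{Sen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

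\title{Irreducible components of Hodge--Tate deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any finite extension of $\Qp$, with $p$ odd, and let $\rb$ be a generic triangular mod~$p$ representation of its absolute Galois group, of dimension at least~$3$. We prove the analogue of B\"ockle's conjecture for the lifts of $\rb$ with fixed regular Hodge--Tate--Sen weights: the irreducible components of this transcendental space are classified by the determinant. The result holds for every split reductive group without a factor of type $A_1$. If the weights are left free at one embedding of $K$, the space with fixed determinant is irreducible for all split reductive groups, including $\GL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\Qp$, of degree $d$, and a mod~$p$ representation $\rb$ of its absolute Galois group $G_K$. B\"ockle predicted that the determinant tells apart the irreducible components of the space of all lifts of $\rb$. After work of Chenevier and of B\"ockle--Juschka \cite{BJ}, this was proved for the trivial $2$-dimensional representation of $G_{\mathbb Q_2}$ by Colmez, Dospinescu and Pa\v{s}k\=unas \cite{CDP}. The general case is due to B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP1}, who deduced the density of crystalline points \cite{BIP2}. Pa\v{s}k\=unas and Quast \cite{PQ} have treated most reductive groups. The situation changes once conditions from $p$-adic Hodge theory are imposed. The potentially semistable lifts of a given weight \cite{Ki} form an infinite disjoint union indexed by inertial types, and a single type can contribute several components (see for example \cite{Ro}).

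This paper is about the spaces that lie in between, in which the Hodge--Tate--Sen weights are fixed and nothing else is. They go back to Sen \cite{Sen}. In the $p$-adic Langlands program they are the loci where the infinitesimal character is constant \cite{DPS1}. They are cut out by unbounded analytic functions, so the commutative algebra used in the papers above does not apply to them. For characters they are fibres of the logarithm, and they have one component for each possible restriction to inertia. For the same reason the triangular lifts of given weight and determinant fall into infinitely many disjoint families. We show that all these families lie on one irreducible component, and that there is no other component.

We need some notation. \emph{The prime $p$ is odd throughout.} Let $L$ be a large finite extension of $\Qp$, with ring of integers $\OO$ and residue field $\F$, and let $\Sigma$ be the set of the $d$ embeddings of $K$ into $L$. Write $\eps$ for the cyclotomic character and $\omega$ for its reduction. Let $G\supset B\supset T$ be a split connected reductive group over $\OO$, a Borel subgroup and a split maximal torus. Let $G'$ be the derived group, $T'=T\cap G'$, and let $\mathfrak g'$, $\mathfrak t'$ be their Lie algebras. Consider a continuous $\rb:G_K\to B(\F)$, with projection $\bar\delta$ to $T(\F)$. Each simple root $\alpha$ gives a representation $\rb_\alpha:G_K\to\PGL_2(\F)$, through the Levi quotient of the corresponding parabolic subgroup.

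\begin{defi}\label{generic}
The representation $\rb$ is \emph{generic} if
\begin{itemize}
\item[(i)] $\alpha\circ\bar\delta\ne\omega$ for every root $\alpha$;
\item[(ii)] $H^2(G_K,\mathfrak g'_\F)=0$, and $H^2(G_K,\ad\rb_\alpha)=0$ for every simple root $\alpha$.
\end{itemize}
\end{defi}

If $\mu_p\not\subset K$, then (ii) follows from (i), and the trivial representation is generic. If $\mu_p\subset K$ and $G=\GL_n$, then (ii) follows from (i) when the $\rb_\alpha$ are non-split.

Fix a lift $\psi:G_K\to (G/G')(\OO)$ of the composite of $\rb$ with $G\to G/G'$. Let $R$ be the ring which represents the $G$-valued lifts of $\rb$ inducing $\psi$, and let $X$ be its rigid generic fibre. Put $\mathfrak c=\mathfrak t'_L/W$, where $W$ is the Weyl group. The invariants of the Sen operator define an analytic map
$$\Sen:X\to\mathfrak c^\Sigma ,$$
whose fibre over $s=(s_\sigma)_{\sigma\in\Sigma}$ we call $X_s$. We say that $s$ is \emph{regular} if each $s_\sigma$ comes from an element of $\mathfrak t'$ on which no root vanishes.

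\begin{thm}\label{main}
Assume that $\rb$ is generic and that the root system of $G$ has no factor of type $A_1$. For every regular $s$, the space $X_s$ is reduced, geometrically irreducible, and a local complete intersection.
\end{thm}

For $\GL_n$ we can let the determinant vary, and the result takes the form of B\"ockle's conjecture.

\begin{thm}\label{det}
Let $n\ge3$ and let $\rb:G_K\to\GL_n(\F)$ be generic. For each $\sigma$ let $s_\sigma$ be a set of $n$ distinct elements of $L$. Let $X^\Box_s$ be the space of lifts of $\rb$ with Sen weights $(s_\sigma)$, and let $X^{\det}_s$ be the space of lifts of $\det\rb$ whose $\sigma$-weight is the sum of the elements of $s_\sigma$. Then $\det:X^\Box_s\to X^{\det}_s$ induces a bijection on geometric irreducible components.
\end{thm}

When the weights are integers, $X_s^\Box$ is the space of Hodge--Tate lifts with these weights. So two potentially semistable lifts with the same regular weights, whose determinants agree on inertia, belong to one irreducible family of Hodge--Tate representations, whatever their inertial types. The restriction on the root system disappears if some weight is allowed to move.

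\begin{thm}\label{partial}
Let $G$ be arbitrary and $\rb$ generic. Let $J$ be a proper subset of $\Sigma$, and let $s_J\in\mathfrak c^J$ be regular. Then $X_{s_J}:=\Sen^{-1}(s_J\times\mathfrak c^{\Sigma\smallsetminus J})$ is reduced and geometrically irreducible.
\end{thm}

The overall plan is borrowed from \cite{CDP}: make every component meet an explicit subspace, then join the points of the intersection. The means are different. In \S\ref{growth} we show that the derivatives of the Sen map grow more slowly than the map itself. In \S\ref{sheets} we deduce that every component of $X_s$ contains one of a discrete set of triangular lifts, which we call sheets. The next three sections concern $\PGL_2$. A study of the cohomology of $\OO_C$ twisted by highly ramified characters (\S\ref{characters}) shows that two sheets lie on the same component after a sufficiently ramified twist (\S\ref{deep}). In \S\ref{infinite} we show that each component contains infinitely many sheets. This step is not local: it uses the patched module of \cite{CEGGPS} and two theorems of Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS1,DPS2}. In \S\ref{proof} we join two given sheets by leaving along one simple root, until the adjacent root has become highly ramified, moving along that root, and coming back. Theorems~\ref{det} and~\ref{partial} are proved in \S\ref{last}.

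\begin{remark}
We do not obtain the statement for every $\rb$. The last step needs two adjacent roots, so we do not treat $\GL_2$ with all weights fixed. We also do not treat $p=2$, or residual representations which are obstructed or not triangular.
\end{remark}

\section{Notations and preliminaries}\label{prelim}

We normalize $|p|=p^{-1}$ and $v(p)=1$, and we enlarge $L$ when convenient. Points of rigid spaces are $\overline L$-points. Irreducible components \cite{Con} are taken over the completion of $\overline L$. We write $a\ll b$ if $a\le cb$ for a constant $c$ whose dependence will be specified.

Let $C$ be the completion of $\overline K$. For a finite extension $E$ of $L$, the group $G_K$ acts on $E\otimes C=E\otimes_{\Qp}C$ through the second factor. We put
$$\|y\|=\inf\{|a| : a\in\Qp,\ y\in a(\OO_E\otimes_{\Zp}\OO_C)\}.$$
This norm is submultiplicative and does not change when $E$ is enlarged. Let $e_\sigma$ be the idempotent of $L\otimes K=L^\Sigma$ attached to $\sigma$. Tate \cite{Ta} proved that $H^1(G_K,C)=K\log\eps$. The open mapping theorem, applied to the coordinates in a $\Zp$-basis of $\OO_E$, gives the following.

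\begin{lem}\label{tate}
There is an integer $N$, depending only on $K$, such that $p^N$ times any continuous cocycle $G_K\to\OO_E\otimes\OO_C$ has the form $g\mapsto y\log\eps(g)+(g-1)y'$, with $y\in\OO_E\otimes\OO_K$ and $y'\in\OO_E\otimes\OO_C$.
\end{lem}

A continuous $\rho:G_K\to\GL_n(A)$, with $A$ affinoid, has a Sen operator $\Theta\in\mathrm M_n(A\widehat\otimes C)$. It satisfies $\rho(g)g(\Theta)\rho(g)^{-1}=\Theta$, and it is compatible with base change and tensor operations (\cite{BC}, \cite[\S3]{DPS1}). Let $l$ be the rank of $G'$. By Chevalley's theorem the ring of functions on $\mathfrak c$ is a polynomial ring in homogeneous invariants $f_1,\dots,f_l$, of degrees $n_1,\dots,n_l$. Each $f_i$ is a linear combination of functions $\tr\pi(\cdot)^{n_i}$, for representations $\pi$ of the adjoint group defined over $\OO$. The coordinates of the map $\Sen$ are the components $f_{i,\sigma}$ of $f_i(\Theta)\in\OO(X)\otimes K$.

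By local class field theory the maximal abelian pro-$p$ quotient of $G_K$ is $\mu\times\Gamma\times\Zp$. Here $\mu=\mu_{p^\infty}(K)$, $\Gamma\cong\Zp^d$, and $\mu\times\Gamma=1+\mm_K$. We view characters of $\Gamma$ as characters of $G_K$. Since $T\to G/G'$ splits, we may fix a lift $\delta_0:G_K\to T(\OO)$ of $\bar\delta$ inducing $\psi$. Let $X_B\subset X$ be the space of $B$-valued lifts whose projection $\delta$ to $T$ agrees with $\delta_0$ on $\mu$. Choose bases of $\Gamma$ and of $X^*(T')$. On $X_B$ the restriction of $\delta\delta_0^{-1}$ to $\Gamma$ is then given by $dl$ functions $1+w_j$.

\begin{lem}\label{coord}
There is an isomorphism $R\cong\OO[[w,z]]$, with $z=(z',z'')$, such that $X_B=\{z''=0\}$, the $w_j$ restrict to the functions just defined, and $\delta\delta_0^{-1}$ factors through $\Gamma$ on $\WW:=\{z=0\}$.
\end{lem}

\begin{proof}
By (i), the Lie algebra of the unipotent radical of $B$ has no $H^2$. So $B$-valued lifts are formally smooth over $T$-valued lifts. Hence the quotient of $R$ defining $X_B$ is a power series ring $\OO[[w,z']]$, where $z'$ includes the coordinates of $\delta\delta_0^{-1}$ on the factor $\Zp$. By (ii), $R$ is a power series ring too, so the kernel is generated by part of a system of coordinates.
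\end{proof}

We identify a point of $\WW$ with its character $\delta$. The Sen weights of $\delta$, projected to $\mathfrak t'$, form an element $t(\delta)\in(\mathfrak t')^\Sigma$. The weights of a character are, up to sign, the coefficients of its differential at $1\in K^\times$ in the basis $\Sigma$. So $t(\delta)$ is the image of $(\log(1+w_j))_j$ under an affine isomorphism. Thus $t:\WW\to(\mathfrak t')^\Sigma$ is \'etale and surjective, and its fibres are the orbits of
$$\Lambda=\Hom(\Gamma,T'[p^\infty]).$$
On $X_B$, the map $\Sen$ is the composite of $t$ with $(\mathfrak t')^\Sigma\to\mathfrak c^\Sigma$. In particular it does not depend on $z'$.

\section{The derivatives of the Sen map are small}\label{growth}

Let $h(w)$ be the least power of $p$ such that $(1+w_j)^{h(w)}\equiv1\bmod p$ for all $j$. In this section we prove:

\begin{prop}\label{lipschitz}
Let $r<1$. At all points $(w,z)$ with $|z|\le r$ we have
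$$\|\pi(\Theta)\|\ll h(w),\qquad |f_{i,\sigma}(w,z)-f_{i,\sigma}(w,0)|\ll h(w)^{n_i-1},$$
with constants depending on $r$ and $\pi$ but not on the point.
\end{prop}

The first estimate would only give the exponent $n_i$ in the second. The gain of $1$ is what we need. Write $\mathcal G^u$ for the upper ramification subgroups of $G_{\Qp}$.

\begin{lem}\label{abelian}
Let $M/\Qp$ be a finite extension fixed by $\mathcal G^u$, with $u\ge1$. An abelian extension of $M$ of exponent dividing $p^a$ is fixed by $\mathcal G^{u+a+1}$.
\end{lem}

\begin{proof}
We may assume that $M/\Qp$ is Galois, with ramification index $e$. The Herbrand function $\psi_{M/\Qp}$ has slope $e$ beyond $u$. So $\mathcal G^{u+a+1}$ is an upper ramification subgroup of $G_M$ of index at least $e(a+1)$. Its image in $G_M^{\rm ab}$ lies in $1+p^{a+1}\OO_M$, which consists of $p^a$-th powers.
\end{proof}

The next lemma is the method of Tate and Sen, with the constants made uniform.

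\begin{lem}\label{TS}
There is an absolute constant $N_0$ with the following property. Let $u\geq1$ be an integer with $\mathcal G^u\subset G_K$, and let $\rho:G_K\to\GL_n(\OO_E)$ be trivial modulo $p^{N_0}$ on $\mathcal G^u$. Then $\|\Theta\|\le p^u$.
\end{lem}

\begin{proof}
Let $F_j=\Qp(\mu_{p^j})$. There is a finite Galois extension $M$ of $\Qp$, containing $KF_u$ and fixed by $\mathcal G^u$, such that $\rho$ is trivial modulo $p^{N_0}$ on $G_M$. Let $M_\infty=MF_\infty$. As $\eps(\mathcal G^u)=1+p^u\Zp$, we have $M_\infty=M\otimes_{F_u}F_\infty$. The formula for the different in the upper numbering gives
$$v(\mathfrak d_{M/F_u})\le\int_{-1}^u\frac{dy}{|\Gal(F_u/\Qp)^y|}\le2 .$$
Hence $p^2\OO_{M_\infty}\subset\OO_M\otimes_{\OO_{F_u}}\OO_{F_\infty}$. It follows that the normalized traces $M_\infty\to MF_j$, for $j\geq u$, have norm at most $p^2$ times their norm in the tower $F_\infty$. The same holds for the inverse of $\gamma-1$ on their kernels, when $\gamma\in\Gal(M_\infty/M)$ and $v(\eps(\gamma)-1)\le j$. So the Tate--Sen axioms hold for $G_M$ acting on $E\otimes C$, from level $u$ on, with absolute constants.

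By \cite[prop.~3.2.6]{BC}, if $N_0$ is large enough there is $P\in\GL_n(\OO_E\otimes\OO_C)$ such that $U_g=P^{-1}\rho(g)g(P)$ defines a homomorphism $\Gal(M_\infty/M)\to1+p\,\mathrm M_n(\OO_E\otimes\OO_M)$. For a topological generator $\gamma$ we have $\Theta=P(\log U_\gamma)P^{-1}/\log\eps(\gamma)$, and $v(\log\eps(\gamma))=u$.
\end{proof}

The lattice spanned by the coordinate vector fields at $x\in X(E)$ is $Z^1(G_K,\mathfrak g'\otimes\OO_E)$.

\begin{lem}\label{derivative}
Let $f=\tr\pi(\Theta)^n$, and let $\xi$ be a tangent vector at $x$. The cocycles $df(\xi)\log\eps$ and $n\tr(\pi(\Theta)^{n-1}\pi(\xi))$ have the same class in $H^1(G_K,E\otimes C)$.
\end{lem}

\begin{proof}
Drop $\pi$ from the notation. We may restrict to an open subgroup of $G_K$. On an affinoid neighbourhood of $x$ we can then write $\rho(g)=PU_g\,g(P)^{-1}$, where $U_g=\exp(\Theta_0\log\eps(g))$ and $\Theta=P\Theta_0P^{-1}$. If $\partial$ is a vector field with value $\xi$ at $x$, then
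$$\partial\rho(g)\rho(g)^{-1}=\partial P\,P^{-1}-\rho(g)g(\partial P\,P^{-1})\rho(g)^{-1}+P\,\partial U_g\,U_g^{-1}P^{-1}.$$
Multiply by $\Theta^{n-1}$ and take the trace. The first two terms give a coboundary. Modulo the image of $\ad\Theta_0$ we have $\partial U_g\,U_g^{-1}\equiv\log\eps(g)\,\partial\Theta_0$. So the last term gives $\log\eps(g)\tr(\Theta_0^{n-1}\partial\Theta_0)=\frac1n\log\eps(g)\,\partial f$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{lipschitz}]
We may assume $r\ge p^{-1}$. Let $x=(w,z)\in X(E)$, let $h(w)=p^m$, and let $I=\{a\in\OO_E:|a|\le r\}$. Modulo $I$, the representation $\rho_x$ is $B$-valued. Its diagonal is $\delta_0$ times a character killed by $p^m$, so by lemma~\ref{abelian} it is trivial on $\mathcal G^{m+O(1)}$. Consider the group of elements of $G(\OO_E/p^{N_0})$ which lie in the unipotent radical of $B$ modulo $I$. It has a filtration with elementary abelian quotients, whose length is bounded in terms of $r$ and $G$. Applying lemma~\ref{abelian} to each step shows that $\rho_x$ is trivial modulo $p^{N_0}$ on $\mathcal G^{m+O(1)}$. Lemma~\ref{TS} now gives the first estimate.

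Apply it with a radius $r'\in(r,1)$. By lemmas~\ref{derivative} and~\ref{tate}, the partial derivatives of $f_{i,\sigma}$ are $\ll h(w)^{n_i-1}$ for $|z|\le r'$. So for a multi-index $k\ne0$ of total degree $k_0$, the coefficient of $z^k$ in $f_{i,\sigma}(w,z)$ is $\ll h(w)^{n_i-1}k_0\,r'^{-k_0}$. The second estimate follows, since $k_0(r/r')^{k_0}$ is bounded.
\end{proof}

\section{Every component contains a sheet}\label{sheets}

The points of $X_s\cap\WW$ will be called the \emph{sheets} of $X_s$. Let $\varrho_m=p^{-1/p^m}$. For $r<1$ in $p^{\mathbb Q}$, let $\mathbb B_r$ be the polydisc $|z|\le r$, and put
$$X_s(m,r)=X_s\cap\{|w|\le\varrho_m,\ |z|\le r\}.$$

\begin{prop}\label{finite}
{\rm a)} For every $s$ and $r$, and all large $m$, the projection $X_s(m,r)\to\mathbb B_r$ is finite and flat. The map $\Sen$ is flat and $X_s$ is a local complete intersection.

{\rm b)} Let $s$ be regular. The projection is \'etale at every sheet, each irreducible component of $X_s(m,r)$ contains a sheet, and $X_s$ is reduced.
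\end{prop}

\begin{proof}
If $|w_j|=\varrho_m$ then $|\log(1+w_j)|=p^{m-1}$. So when $\max_j|w_j|=\varrho_m$ and $m$ is large, we have $h(w)\le p^m$, while $t(\delta)$ has norm $\gg p^m$. Since $\mathfrak t'\to\mathfrak c$ is finite and homogeneous, $|f_{i,\sigma}(w,0)|\gg p^{mn_i}$ for some $(i,\sigma)$. By proposition~\ref{lipschitz} the same lower bound holds for $f_{i,\sigma}(w,z)$ when $|z|\le r$. Hence, for large $m$, the spectral norm of every $w_j$ on the affinoid $X_s(m,r)$ is less than $\varrho_m$. This implies that $X_s(m,r)$ is finite over $\mathbb B_r$ \cite[\S6.3.2]{BGR}. Therefore $X_s$, which is defined by $dl$ equations, has codimension $dl$. It is a local complete intersection, and both flatness statements follow because the targets are regular.

If $s$ is regular, the restriction of $\Sen$ to $\WW$ is \'etale at each sheet. This gives the first assertion of b). Each irreducible component of $X_s(m,r)$ maps onto $\mathbb B_r$, so it contains a point with $z=0$. Thus $X_s$ is generically smooth and Cohen--Macaulay, hence reduced.
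\end{proof}

From now on $s$ is regular. A sheet lies on exactly one irreducible component of $X_s$. We write $\delta\sim\delta'$ if the sheets $\delta$ and $\delta'$ lie on the same one. The points of $X_B$ with the same coordinate $w$ as a sheet $\delta$ form an open polydisc. It consists of smooth points of $X_s$, and it lies on the component of $\delta$. Theorem~\ref{main} is reduced to showing that all sheets are equivalent.

\section{Two general results about highly ramified characters}\label{characters}

Fix a character $\kappa:G_K\to\OO^\times$ whose reduction is not $\omega^{\pm1}$. Let $\zeta$ be a character of $\Gamma$ of order $p^m$, and put $\chi=\kappa\zeta$ and $E=L(\mu_{p^m})$. In this section $m$ is large in terms of $\kappa$. Constants may depend on $\kappa$ but not on $\zeta$.

Let $Q=(1+\mm_{\overline K})/(1+p^2\OO_{\overline K})$. Raising to the power $p^k$ maps $Q$ onto $(1+\mm_{\overline K})/(1+p^{k+2}\OO_{\overline K})$, with kernel $\mu_{p^k}$. Pulling back along $y\mapsto\exp(p^2y)$ gives an exact sequence
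\begin{equation}\label{kummer}
0\to\mu_{p^k}\to Q_k\to\OO_C/p^k\to0,\qquad Q_k\subset Q.
\end{equation}
After tensoring with $\OO_E$ we get an $\OO_E$-linear connecting map
$$\iota:H^1(G_K,\OO_E\otimes\OO_C/p^k)\to H^2(G_K,\OO_E\otimes\mu_{p^k})=\OO_E/p^k .$$

\begin{prop}\label{pairing}
Let $\mathsf v\in H^0(G_K,\OO_E(\chi)\otimes\OO_C/p^k)$. If $\iota(\mathsf v\cup c)=0$ for all $c\in H^1(G_K,\OO_E(\chi^{-1}))$, then $p^4\mathsf v=0$.
\end{prop}

\begin{prop}\label{almost}
For each $\sigma$ there is $\mathsf v\in e_\sigma(E\otimes C)$ with $1\ll\|\mathsf v\|\le1$, such that $\|\chi(g)g(\mathsf v)-\mathsf v\|\ll p^{-m}$ for all $g\in G_K$.
\end{prop}

The first proposition rests on the following lemma.

\begin{lem}\label{h90}
The group $H^0(G_K,\OO_E(\chi)\otimes Q)$ is killed by $p^4$.
\end{lem}

\begin{proof}
Let $M/K$ be the abelian extension cut out by $\zeta$ and by $\kappa\bmod p^5$. Let $n$ be the least integer such that $\zeta$ is trivial on $1+p^n\OO_K$. It tends to infinity with $m$, so we may assume that $\kappa$ is trivial modulo $p^5$ on $1+p^{n-2}\OO_K$. The image of this group in $\Gal(M/K)$ is then cyclic of order at most $p^2$. Choose $g\in G_K$ corresponding to an element of $1+p^{n-1}\OO_K$ such that $\zeta(g)$ is a primitive $p$-th root of unity. If $e_K$ and $e_M$ are the absolute ramification indices, then $\psi_{M/K}$ has slope at least $e_M/(p^2e_K)$ between $e_K(n-2)$ and $e_K(n-1)$. So $g$ lies in the lower ramification group of index $e_M/p^2$, and
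$$v(gy-y)\ge p^{-2}\quad\text{for all }y\in\OO_M .$$

If the lemma fails, there is an invariant $u$ of order exactly $p^5$. Its coordinates in a $\Zp$-basis of $\OO_E$ are elements of $Q$ fixed by $G_M$. By the Ax--Sen lemma \cite{Ax} they are congruent modulo $p$ to elements of $\OO_M$. Let $Q'\subset Q$ be the subgroup of classes of those $y$ with $v(y-1)\ge p^{-2}$. The image of $u$ in $\OO_E\otimes(Q/Q')$ is fixed by $1\otimes g$ and by $\chi(g)\otimes g$. So it is killed by $\zeta(g)-1$, and therefore by $p$. As $Q'$ is killed by $p^3$, we get $p^4u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition~\ref{pairing}]
Tensor \eqref{kummer} with $\OO_E(\chi)$, and let $\partial\mathsf v\in H^1(G_K,\OO_E(\chi\eps)/p^k)$ be the image of $\mathsf v$ under the connecting map. Then $\iota(\mathsf v\cup c)=\partial\mathsf v\cup c$. The assumption on $\kappa$ gives $H^2(G_K,\OO_E(\chi^{-1}))=0$, so every class in $H^1(G_K,\OO_E(\chi^{-1})/p^k)$ lifts to $\OO_E$. By Tate duality, $\partial\mathsf v=0$. So $\mathsf v$ comes from $H^0(G_K,\OO_E(\chi)\otimes Q_k)$, and lemma~\ref{h90} applies.
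\end{proof}

\begin{proof}[Proof of proposition~\ref{almost}]
The vector will be a perturbed Lagrange resolvent. Let $K_m/K$ be the cyclic extension cut out by $\zeta$. For a subgroup $H$ of $\Gal(K_m/K)$ and $x\in\OO_{K_m}$, put $\mathsf r_H(x)=\sum_{g\in H}\zeta(g)\otimes g(x)$.

\emph{Step 1: resolvents are not too small.} Let $p^{n_0}$ be the order of $\mu_{p^\infty}(L(\mu_p))$. We claim that there is $c_0>0$, depending only on $K$ and $L$, such that whenever $|H|\ge p^{n_0}$ some $x$ satisfies $\|e_\sigma\mathsf r_H(x)\|\ge c_0$. The normalized trace $L(\mu_{p^\infty})\to L(\mu_p)$ is $L$-linear and bounded \cite{Ta}, and it kills the roots of unity of order $p^j$ with $j>n_0$. So it sends $\mathsf r_H(x)$ to $\mathsf r_{H_0}(x)$, where $H_0$ is the subgroup of order $p^{n_0}$. Let $(x_i)$ be a basis of $\OO_{K_m}$ over the ring of integers of $K_m^{H_0}$, and let $(x_i^*)$ be the dual basis for the trace. The different of an extension of degree $p$ has valuation at most $2$, so $|x_i^*|\le p^{2n_0}$. The claim follows from the identity $\sum_i(1\otimes x_i^*)\,e_\sigma\mathsf r_{H_0}(x_i)=e_\sigma$. Fix an integer $N_1\geq 1$ with $p^{-N_1}\|e_\sigma\|<c_0$.

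\emph{Step 2: replacing $\kappa$.} The character $\zeta$ factors through a surjection $\phi:\Gamma\to\Zp$. Such $\phi$ form a compact set, and their classes in $H^1(G_K,C)=K\log\eps$ are non-zero. So there is $\lambda\in L$, bounded independently of $\phi$, such that $e_\sigma(\log\kappa-\lambda\phi)$ is the coboundary of some $y\in e_\sigma(L\otimes C)$. These coboundaries form a bounded subset of a finite-dimensional $L$-vector space, so we can choose the $y$ in a compact set. Hence there is a finite Galois extension $K'/K$, independent of $\phi$, with the following properties. On $G_{K'}$ we have $\kappa\equiv1$ and $\lambda\phi\equiv0$ modulo $p^{N_1}$, and there is $y_0\in e_\sigma(L\otimes K')$ with $\|y-y_0\|\le p^{-N_1}$. The element $P=\exp(y_0-y)$ is congruent to $1$ modulo $p^{N_1}$, and
$$e_\sigma\,\kappa(g)g(P)=e_\sigma\exp(\lambda\phi(g))P\quad\text{for }g\in G_{K'}.$$

\emph{Step 3: a vector for $G_{K'}$.} Let $\chi_1=\zeta\exp(\lambda\phi)$, a character of $G_{K'}$. Write $\phi(G_{K'})=p^a\Zp$, where $a$ is bounded, and pick $\gamma\in G_{K'}$ with $\phi(\gamma)=p^a$. Let $H$ be the group generated by $\gamma$ in $\Gal(K_m/K)$. Take $x$ as in step 1, and put
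$$\mathsf v_1=\sum_{0\le i<p^{m-a}}\chi_1(\gamma)^i\otimes\gamma^i(x).$$
Then $\chi_1(\gamma)\gamma(\mathsf v_1)-\mathsf v_1=(\exp(\lambda p^m)-1)\otimes x$, and $\ker\phi$ fixes $\mathsf v_1$. Moreover $\mathsf v_1\equiv\mathsf r_H(x)$ modulo $p^{N_1}$. So $\mathsf v_2=e_\sigma P\mathsf v_1$ satisfies $c_0\le\|\mathsf v_2\|\ll1$, and $\|\chi(g)g(\mathsf v_2)-\mathsf v_2\|\ll p^{-m}$ for $g\in G_{K'}$.

\emph{Step 4: descent to $K$.} Let $(y_j)$ and $(y_j^*)$ be dual bases of $K'/K$. Put $\mathsf v^{(j)}=\sum_g\chi(g)g(y_j\mathsf v_2)$, the sum being over a set of representatives of $G_K/G_{K'}$ containing $1$. These vectors are bounded and satisfy the required estimate for all $g\in G_K$. Since $\sum_jy_j^*\mathsf v^{(j)}=\mathsf v_2$, one of them has norm $\gg1$. Multiplying it by a fixed power of $p$ gives $\mathsf v$.
\end{proof}

\section{Highly ramified twists of two sheets are equivalent}\label{deep}

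In this section and the next, $G=\PGL_2$ and $\rb$ is generic. We identify $T$ with $\mathbb G_m$ by the positive root. Sheets are then characters, and $\Lambda$ is the group of finite order characters of $\Gamma$. We view $\Theta$ as a traceless $2\times2$ matrix, so that the Sen map is $f=\tr\Theta^2:X\to\mathbb A^\Sigma$. Our goal is:

\begin{prop}\label{local}
Let $\delta_1,\delta_2$ be sheets of $X_s$. Then $\delta_1\zeta\sim\delta_2\zeta$ for all $\zeta\in\Lambda$ of sufficiently large order.
\end{prop}

Let $p^m$ be the order of $\zeta$. Constants may depend on $\delta_1$ and $\delta_2$ but not on $\zeta$. Take $\kappa$ to be $\delta_1$ or $\delta_2$, and keep the notation of \S\ref{characters}. The weight $t\in E\otimes K$ of $\chi$ is invertible and independent of $\zeta$. For $b\in Z^1(G_K,\OO_E(\chi))$, the representation $\mat{\chi}{b}{0}{1}$ has traceless Sen operator $\mat{t/2}{\theta(b)}{0}{-t/2}$. The invariance of $\Theta$ reads
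\begin{equation}\label{theta}
\chi(g)g(\theta(b))-\theta(b)=t\,b(g).
\end{equation}
As $t$ is invertible, $E(\chi)\otimes C$ has no invariants. So \eqref{theta} determines $\theta(b)$, which is therefore linear in $b$. Let $b_0$ be the cocycle of the sheet $\chi$. Every $b\in b_0+pZ^1(G_K,\OO_E(\chi))$ gives a point of $X_B$ above $\chi$ with $|z|\le p^{-1}$. For these $b$ we have $\|\theta(b)\|\ll p^m$, by proposition~\ref{lipschitz}.

\begin{lem}\label{big}
One of these $b$ satisfies $\|e_\sigma\theta(b)\|\gg p^m$ for all $\sigma$.
\end{lem}

\begin{proof}
Fix $\sigma$, and let $\mathsf v$ be given by proposition~\ref{almost} for $\chi^{-1}$. It is invariant modulo $p^k$ for some $k=m-O(1)$, and its class has order $p^{m-O(1)}$. By proposition~\ref{pairing}, applied to multiples of $\mathsf v$, there is a cocycle $b_\sigma$ such that $\mathsf v\cup b_\sigma$ has order $p^{m-O(1)}$. By \eqref{theta}, $e_\sigma b_\sigma$ is the coboundary of $\beta=t^{-1}e_\sigma\theta(b_\sigma)$. If $p^j\beta$ is integral, with $j\ge0$, then $p^j\mathsf vb_\sigma$ is the coboundary of $p^j\mathsf v\beta$ modulo $p^k$. Hence $\|e_\sigma\theta(b_\sigma)\|\gg p^m$.

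Now take $b=b_0+p\sum_\sigma a_\sigma b_\sigma$ with $a\in\Zp^\Sigma$. Suppose that two values $a,a'$ differ only at $\sigma$ and that both give $\|e_\sigma\theta(b)\|\le p^{m-j}$. Then $|a_\sigma-a'_\sigma|\ll p^{-j}$. So for a large enough constant $j$, this inequality holds only on a subset of $\Zp^\Sigma$ of measure less than $1/d$. Choose $a$ outside these $d$ subsets.
\end{proof}

\begin{lem}\label{jacobian}
At the point given by lemma~\ref{big}, the matrix $\partial f/\partial z''$ has a $d\times d$ minor of absolute value $\gg p^{md}$.
\end{lem}

\begin{proof}
Write $\theta=\theta(b)$ and $A=\OO_E\otimes\OO_K$. Take $N$ as in lemma~\ref{tate}, large enough that $p^Nt\in A$. Take $k=m+O(1)$ such that $p^k\theta$ is integral. By \eqref{theta}, $\mathsf v=p^{k+2N}\theta$ is invariant modulo $p^k$, and $\|e_\sigma\mathsf v\|\gg1$ for all $\sigma$.

Let $\xi=(\xi_{ij})\in Z^1(G_K,\mathfrak{sl}_2(\OO_E))$ be a tangent vector. Then $\xi_{21}\in Z^1(G_K,\OO_E(\chi^{-1}))$ and $\tr(\Theta\xi)=\theta\xi_{21}+t\xi_{11}$. Apply lemmas~\ref{tate} and~\ref{derivative} to the integral cocycle $p^{k+N}\tr(\Theta\xi)$. We find that $y(\xi):=\frac12p^{k+2N}df(\xi)$ lies in $A$, and that
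$$\mathsf v\cup\xi_{21}=[\,y(\xi)\log\eps\,]\quad\text{in }H^1(G_K,\OO_E\otimes\OO_C/p^k).$$
Let $\Delta\subset A$ be the $\OO_E$-module of all the $y(\xi)$. Let $\tau:A\to\OO_E$ be an $\OO_E$-linear lift of $y\mapsto\iota[y\log\eps]$.

Suppose that $\lambda\in A$ satisfies $\tau(\lambda\Delta)\subset p^k\OO_E$. Then $\iota(\lambda\mathsf v\cup\xi_{21})=0$ for all $\xi$. The obstruction to writing a class in $H^1(G_K,\OO_E(\chi^{-1}))$ as some $\xi_{21}$ lies in the $H^2$ of the upper triangular matrices in $\mathfrak{sl}_2(\OO_E)$. This group is killed by $|\mu|$. So proposition~\ref{pairing} gives $p^4|\mu|\lambda\mathsf v\equiv0$ modulo $p^k$. As every $e_\sigma\mathsf v$ has norm $\gg1$, we get $\lambda\in p^{k-N_2}A$ for a constant $N_2$.

Choose an $\OO_E$-basis $y_1,\dots,y_d$ of $A$ with $\Delta=\bigoplus_ia_i\OO_Ey_i$. For each $i$ there is a primitive vector $\lambda_i\in A$ with $\tau(\lambda_iy_{i'})=0$ for all $i'\ne i$. If $p^j$ divides $a_i$ and $j\le k$, the previous paragraph applies to $p^{k-j}\lambda_i$, so $j\le N_2$. Thus $\Delta\supset p^{N_2+1}A$ when $m$ is large. In other words, the Jacobian matrix of $f$ has a minor of size $\gg p^{md}$. Its columns in the directions $z''$ are $\ll p^m$, by proposition~\ref{lipschitz}. Its columns in the directions $w$ and $z'$ are $\ll1$, because $f=t^2/2$ on $X_B$. So for large $m$ this minor involves only $z''$.
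\end{proof}

\begin{proof}[Proof of proposition~\ref{local}]
Choose $r<1$ in $p^{\mathbb Q}$ such that $\delta_1$ and $\delta_2$ lie in the polydisc $\WW_r=\{|w|\le r\}$. Let $D\subset X_B$ be the closed polydisc $\zeta\WW_r\times\{|z'|\le p^{-1}\}$. On $D$ we have $h(w)\ll p^m$ and $|f-s|\ll1$. Let $x_1,x_2\in D$ be the points above $\delta_1\zeta$ and $\delta_2\zeta$ given by lemma~\ref{big}.

Substitute $z''=\mathsf Ay$, where $y=(y_1,\dots,y_d)$ and $\mathsf A$ is a matrix over $\Zp$. For $x\in D$ and $|y|\le p^{-1}$, write
$$f(x,\mathsf Ay)=f(x,0)+\mathsf J(x)y+\mathsf Q(x,y),$$
where $\mathsf Q$ has order at least $2$ in $y$. By proposition~\ref{lipschitz}, $\mathsf J$ and $\mathsf Q$ have supremum norm $\ll p^m$. By lemma~\ref{jacobian}, $\det\mathsf J(x_1)\det\mathsf J(x_2)$ is a polynomial of degree $2d$ in the entries of $\mathsf A$, with Gauss norm $\gg p^{2md}$. A polynomial of bounded degree attains its Gauss norm on $\Zp$-points, up to a constant. So we can choose $\mathsf A$ and a constant $c\in p^{\mathbb Z}$ such that $x_1$ and $x_2$ lie in the affinoid
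$$D'=\{x\in D:|\det\mathsf J(x)|\ge cp^{md}\}.$$
This affinoid is connected. Indeed, its intersection with the line through any two of its points is a closed disc with finitely many open discs removed. Being smooth, $D'$ is irreducible.

On $D'$ we have $\|\mathsf J^{-1}\|\ll p^{-m}$. So for large $m$ the map
$$y\mapsto\mathsf J^{-1}\bigl(s-f(\cdot,0)-\mathsf Q(\cdot,y)\bigr)$$
sends the ball of radius $p^{-m/2}$ in $\OO(D')^d$ into itself, with Lipschitz constant $\ll p^{-m/2}$. Its fixed point defines a morphism $D'\to X_s$, $x\mapsto(x,\mathsf Ay(x))$. We have $y(x_i)=0$, since $f(x_i,0)=s$. Hence $x_1$ and $x_2$ lie on the same irreducible component of $X_s$.
\end{proof}

\section{Every component has infinitely many sheets}\label{infinite}

We keep $G=\PGL_2$. This section is devoted to the following statement.

\begin{prop}\label{many}
Each irreducible component of $X_s$ contains infinitely many sheets.
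\end{prop}

We show that a component with finitely many sheets would be algebraic. It would then give rise to a Banach representation that is too large.

\begin{lem}\label{algebraic}
Let $Y$ be a component with finitely many sheets. After enlarging $L$, we have $Y=(\Spf R/\pp)^{\rm rig}$ for a prime ideal $\pp$ of $R$.
\end{lem}

\begin{proof}
Since $Y$ contains a smooth $\overline L$-point of $X_s$, we may assume that it is defined over $L$. By proposition~\ref{finite}, for large $m$ the space $Y\cap X_s(m,r)$ is finite over $\mathbb B_r$, and its generic degree is its number of sheets. Each of its irreducible components contains a sheet. So $Y\cap\{|z|\le r\}$ is finite over $\mathbb B_r$, of degree independent of $r$. The characteristic polynomial of $w_j$ then has coefficients that are analytic and bounded by $1$ on every $\mathbb B_r$. It is therefore a distinguished polynomial over $\OO[[z]]$. Let $\pp$ be the kernel of $R\to\OO(Y)$. The domain $R/\pp$ is finite over $\OO[[z]]$. Its generic fibre is reduced and irreducible \cite[th.~2.3.1]{Con}, contains $Y$, and has dimension at most $\dim Y$. So it is $Y$.
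\end{proof}

Lift $\rb$ to a triangular $\bar r:G_K\to\GL_2(\F)$, with framed deformation ring $R^\Box$ and generic fibre $X^\Box$. As $p$ is odd, $X$ is the space of lifts of $\bar r$ with a chosen determinant. Twisting gives $X^\Box=X\times X_1$, where $X_1$ is the deformation space of the trivial character.

In \cite[\S2]{CEGGPS} one finds a ring $R_\infty=R^\Box\widehat\otimes R'$, a power series ring $S_\infty$ over $\OO$ mapping to $R_\infty$, and an $R_\infty[\GL_2(K)]$-module $M_\infty$ which is finite projective over $S_\infty[[\GL_2(\OO_K)]]$. Let $\Pi_\infty=\Hom^{\rm cont}_\OO(M_\infty,L)$. Let $\mathfrak h$ be the Lie algebra of $\GL_2(K)$ tensored over $\Qp$ with $L$, and let $Z(\mathfrak h)$ be the centre of its enveloping algebra. We use three known results.

\begin{itemize}
\item[(A)] Let $r$ be a potentially diagonalizable lift of $\bar r$, of regular weight and with generic Weil--Deligne representation. There is an irreducible component of $\Spec R'[1/p]$ such that, for $y'$ a closed point on it and $y=(r,y')$, the space $\Pi_\infty[\mm_y]$ contains the locally algebraic representation attached to $r$. See \cite[th.~4.35 and \S5]{CEGGPS}; the automorphy of potentially diagonalizable components comes from \cite[th.~4.4.1]{BLGGT}.
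\item[(B)] Let $\mathfrak n$ be a maximal ideal of $S_\infty[1/p]$. The action of $R^\Box$ on the locally analytic vectors $\Pi_\infty[\mathfrak n]^{\rm la}$ extends to $\OO(X^\Box)$ \cite[\S3.1]{BHS}. The algebra $Z(\mathfrak h)$ acts through an isomorphism onto the subalgebra of $\OO(X^\Box)$ generated by the coefficients of the Sen polynomials. This is \cite[th.~9.27]{DPS1}, which is proved there in families.
\item[(C)] An admissible Banach representation of $\GL_2(K)$ whose locally analytic vectors have an infinitesimal character has Gelfand--Kirillov dimension strictly less than $2d$ \cite[th.~1.5]{DPS2}.
\end{itemize}

\begin{lem}\label{ordinary}
For each upper triangular lift $x$ of $\bar r$, there is a closed point $y$ of $\Spec R_\infty[1/p]$ above $x$ with $\Pi_\infty[\mm_y]\ne0$.
\end{lem}

\begin{proof}
This is a standard argument from Hida theory. Let $\mathcal Y\subset\Spec R^\Box$ be the scheme of upper triangular lifts whose diagonal agrees on $\mu$ with that of $x$. By (i) it is formally smooth over the corresponding space of pairs of characters, and it is irreducible. Consider its points whose diagonal on inertia is $(\eps^2,1)$ up to characters of finite order. They are Zariski dense, because torsion points are dense in a formal torus. They are potentially crystalline and triangular, hence potentially diagonalizable, and their Weil--Deligne representations are generic. Since $R'$ has finitely many components, there is one $y'$ for which the conclusion of (A) holds at a dense set of these points $r$.

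Let $T_0$ be the diagonal torus of $\GL_2(\OO_K)$. Let $\mathcal N$ be the Pontryagin dual of the ordinary part of the dual of $M_\infty$. It is a quotient of $M_\infty$, and it is finitely generated over $R_\infty[[T_0]]$ \cite[\S3.3]{Em}. For $r$ as above, the locally algebraic representation attached to $r$ has an ordinary vector. On it $T_0$ acts by the diagonal of $r$, up to a normalization independent of $r$. The point $y'$ and the normalized diagonal define a morphism $\mathcal Y\to\Spec R_\infty[[T_0]]$. The preimage of the support of $\mathcal N$ is closed and dense, so it contains $x$. Hence $M_\infty[1/p]$ has a non-zero fibre at $y=(x,y')$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{many}]
Suppose that $Y$ has finitely many sheets, and let $x$ be one of them. Let $\widetilde X$ be the fibre through $x$ of the Sen polynomials on $X^\Box$. It is the product of $X_s$ with the smooth space of characters of weight $0$, so it is reduced. The unramified twists of the points of $Y$ form an irreducible component $\widetilde Y$ of $\widetilde X$, and it is the only one through $x$. By lemma~\ref{algebraic}, $\widetilde Y$ is cut out in $X^\Box$ by an ideal $\tilde\pp$ of $R^\Box$. As $\widetilde X$ is a Stein space, there is a function $e$ on it which vanishes on the other components and has $e(x)=1$. Then $e\tilde\pp=0$ in $\OO(\widetilde X)$.

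Take $y$ as in lemma~\ref{ordinary}. Let $\mathfrak n$ be its image in $\Spec S_\infty[1/p]$, and put $\Pi=\Pi_\infty[\mathfrak n]$. Let $H$ be a uniform open subgroup of $\GL_2(\OO_K)$, and $D(H)=\varprojlim D_n$ its distribution algebra, where $D_n$ is the completion of radius $p^{-1/p^n}$. The dual $\Pi^*$ is finite projective over $L[[H]]$. So $\mathcal M=(\Pi^{\rm la})^*=D(H)\otimes_{L[[H]]}\Pi^*$ is finite projective over $D(H)$ \cite[th.~7.1]{ST2}. Let $\mathfrak a$ be the maximal ideal of $Z(\mathfrak h)$ corresponding to $\widetilde X$. By (B), $\OO(\widetilde X)$ acts on $\overline{\mathcal M}=\mathcal M/\mathfrak a\mathcal M$. The module $\overline{\mathcal M}$ maps onto the dual of $\Pi_\infty[\mm_y]^{\rm la}$, which is non-zero and on which $e$ acts by $1$. So the coadmissible submodule $e\overline{\mathcal M}$ is non-zero. Fix $n$ such that $\mathcal E=D_n\otimes_{D(H)}e\overline{\mathcal M}$ is non-zero. We bound its grade $j(\mathcal E)$, the least $j$ with $\mathrm{Ext}^j_{D_n}(\mathcal E,D_n)\neq0$, in two ways.

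The ring $D_n$ is finite free over a $p$-adic completion of $U(\mathfrak h)$ \cite[\S2.2]{DPS2}. So it is flat over $U(\mathfrak h)$, and over $Z(\mathfrak h)$ by Kostant's theorem. Since $Z(\mathfrak h)$ is a polynomial ring in $2d$ variables, the Koszul complex shows that $D_n\otimes\overline{\mathcal M}$ has projective dimension at most $2d$. Now $D_n$ is Auslander regular \cite[\S8]{ST2}, so every non-zero submodule of such a module has grade at most $2d$ \cite[\S3.1]{DPS2}. Thus $j(\mathcal E)\le2d$.

On the other hand, $e\overline{\mathcal M}$ is a quotient of $\mathcal M/\tilde\pp\mathcal M$, which is the dual of $\Pi[\tilde\pp]^{\rm la}$. By (B), $\Pi[\tilde\pp]^{\rm la}$ has an infinitesimal character, because $\tilde\pp$ cuts out a subspace of $\widetilde X$. By (C), the $L[[H]]$-module $\Pi[\tilde\pp]^*$ has grade greater than $\dim H-2d=2d$. The grade cannot decrease under the flat base change to $D_n$, or under passage to a quotient. So $j(\mathcal E)>2d$, a contradiction.
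\end{proof}

\section{$X_s$ is irreducible}\label{proof}

We return to a general $G$. For a simple root $\alpha$, let $X_\alpha$ be the deformation space of $\rb_\alpha$, with $\alpha\circ\delta_0$ in the role of $\delta_0$. If $\delta$ is a sheet of $X_s$, then $\alpha\circ\delta$ is a sheet of a regular fibre of the Sen map of $X_\alpha$.

\begin{lem}\label{levi}
Let $\delta$ be a sheet of $X_s$, let $\nu$ be a character of $\Gamma$, and put $\delta'=\delta\cdot\alpha^\vee(\nu)$. If $\alpha\circ\delta\sim\alpha\circ\delta'$, then $\delta'$ is a sheet of $X_s$ and $\delta\sim\delta'$.
\end{lem}

\begin{proof}
Let $P\supset B$ be the parabolic subgroup attached to $\alpha$, let $M$ be its Levi quotient, and let $M'$ be the derived group of $M$. The isogeny $M\to\PGL_2\times M/M'$ has degree at most $2$, so it is \'etale. By (i), $P$-valued lifts are formally smooth over $M$-valued lifts. Hence the $P$-valued lifts with the same image in $M/M'$ as $\delta$ form the product of $X_\alpha$ with an open polydisc. On this product $\Sen$ factors through the Sen map of $X_\alpha$. So the preimage of the component containing $\alpha\circ\delta$ and $\alpha\circ\delta'$ is an irreducible subspace of $X_s$. It contains $\delta$ and $\delta'$.
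\end{proof}

Note that $\alpha\circ\delta'=(\alpha\circ\delta)\nu^2$, and that characters of $\Gamma$ have unique square roots. So every sheet in the fibre of $\alpha\circ\delta$ is of the form $\alpha\circ\delta'$.

\begin{lem}\label{orbit}
Suppose that the root system has no factor of type $A_1$. Then $\delta\sim\delta\eta$ for every sheet $\delta$ and every $\eta\in\Lambda$.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be adjacent simple roots. Put $a=-\langle\alpha,\beta^\vee\rangle$ and $\lambda=a\alpha^\vee+2\beta^\vee$, so that $\langle\alpha,\lambda\rangle=0$. The two cocharacters obtained from $(\alpha,\beta)$ and $(\beta,\alpha)$ are linearly independent. Every simple root has a neighbour, so the $\lambda$ span a subgroup of finite index in $X_*(T')$. Since $\Hom(\Gamma,\mu_{p^\infty})$ is divisible, $\Lambda$ is generated by the elements $\lambda(\nu)$ with $\nu$ of finite order. We may therefore assume that $\eta=\lambda(\nu)$.

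By proposition~\ref{many}, infinitely many sheets are equivalent to $\alpha\circ\delta$. They have only finitely many possible weights. So there are a sheet $\delta_1$ and characters $\zeta$ of arbitrarily large finite order such that $\delta'=\delta_1\alpha^\vee(\zeta)$ satisfies the hypothesis of lemma~\ref{levi}. Since $\alpha\circ\eta=1$, the pair $(\delta\eta,\delta'\eta)$ satisfies it as well. Thus
$$\delta\sim\delta'\quad\text{and}\quad\delta\eta\sim\delta'\eta .$$
We have $\alpha\circ\delta'=(\alpha\circ\delta_1)\zeta^2$ and $\beta\circ\delta'=(\beta\circ\delta_1)\zeta^{\langle\beta,\alpha^\vee\rangle}$. As $\langle\beta,\alpha^\vee\rangle\neq0$, both twists have large order when $\zeta$ has. Apply proposition~\ref{local} and lemma~\ref{levi} first to $\alpha$ and then to $\beta$. For $\zeta$ of large enough order we obtain
$$\delta'\sim\delta'\alpha^\vee(\nu^a)\sim\delta'\alpha^\vee(\nu^a)\beta^\vee(\nu^2)=\delta'\eta.\qedhere$$
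\end{proof}

The next lemma needs no assumption on the root system.

\begin{lem}\label{weyl}
Let $t\in(\mathfrak t')^\Sigma$ lie above $s$. Let $t'$ be obtained from $t$ by applying the reflection in a simple root $\beta$ at one embedding. Then there are equivalent sheets of weights $t$ and $t'$.
\end{lem}

\begin{proof}
Let $\delta$ be a sheet of weight $t$, and choose $\nu$ such that $\delta\beta^\vee(\nu)$ has weight $t'$. Then $\beta\circ\delta$ and $(\beta\circ\delta)\nu^2$ are sheets of the same fibre in $X_\beta$. By proposition~\ref{local} and lemma~\ref{levi}, $\delta\beta^\vee(\zeta)\sim\delta\beta^\vee(\nu\zeta)$ for $\zeta$ of large finite order.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Sheets exist, since $t$ is surjective. By lemma~\ref{orbit}, sheets of the same weight are equivalent. The possible weights form one orbit under $W^\Sigma$, so by lemma~\ref{weyl} all sheets are equivalent. Proposition~\ref{finite} completes the proof.
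\end{proof}

\section{Varying the determinant or a weight}\label{last}

\begin{proof}[Proof of theorem~\ref{det}]
The space $X_s^{\det}$ is a disjoint union of open discs, each consisting of the unramified twists of one character. Let $D$ be one of them, and let $Z\subset X_s^\Box$ be its preimage. By theorem~\ref{main}, the fibres of $Z\to D$ are non-empty and irreducible. Take a sheet in one fibre, and twist its first diagonal character by all unramified lifts of the trivial character. By (i), the triangular lifts with these diagonals form an open polydisc $Z_0\subset Z$, which meets every fibre. By (ii), the space of all lifts is smooth. The Sen map is a submersion at the points of $Z_0$, as one sees by restricting to triangular lifts. So these points are smooth on $Z$, and $Z_0$ meets only one component of $Z$. But any component of $Z$ has a point lying on no other component. It then contains the whole fibre through that point, so it meets $Z_0$.
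\end{proof}

\begin{lem}\label{LT}
If $J\ne\Sigma$, the rigid analytic group $\mathcal H$ of characters of $\Gamma$ with weight $0$ at every $\sigma\in J$ is connected.
\end{lem}

\begin{proof}
Choose $\sigma\notin J$. The logarithm embeds $\Gamma$ in a fractional ideal $\mathfrak b$ of $K$. By \cite[\S3]{ST1}, the locally $\sigma$-analytic characters of $\mathfrak b$ form an open disc over the completion of $\overline L$, and this disc contains all characters of finite order. Restricting to $\Gamma$, we see that the identity component $\mathcal H^0$ contains the torsion of $\mathcal H$. Every point of $\mathcal H$ has a $p$-power in $\mathcal H^0$. The $p$-th power map is finite \'etale, so it maps $\mathcal H^0$ onto itself. Hence $\mathcal H=\mathcal H^0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{partial}]
Since $\Sen$ is flat, $X_{s_J}$ is a local complete intersection, and its points of regular weight are dense. Let $Y$ be an irreducible component. Choose a point of $Y$ of regular weight $s$ which lies on no other component. Any component of $X_s$ through this point is contained in $Y$. So by proposition~\ref{finite}, $Y$ contains a sheet of $X_s$. This sheet is a smooth point of $X_{s_J}$, and it follows that $X_{s_J}$ is reduced.

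The space $\WW\cap X_{s_J}$ is the disjoint union of the $\WW(t_J)=t^{-1}(t_J\times(\mathfrak t')^{\Sigma\smallsetminus J})$, for $t_J$ above $s_J$. Each $\WW(t_J)$ is a translate of $\mathcal H^l$, so it is irreducible by lemma~\ref{LT}. Its points of regular weight therefore lie on one and the same component of $X_{s_J}$, and on no other. By lemma~\ref{weyl}, this component does not depend on $t_J$.
\end{proof}

\end{document}
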